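\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Take}{\textsf{Take}}
\newcommand{\Cut}{\textsf{Cut}}
\newcommand{\Pull}{\textsf{Pull}}
\newcommand{\Test}{\textsf{Test}}
\newcommand{\St}{{\rm St}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{procedure}[theorem]{Procedure}

\title{Geodesics in linear time in Artin groups\\ without $A_3$, $B_3$ or $H_3$ subdiagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in an Artin group whose Coxeter diagram has no subdiagram of type $A_3$, $B_3$ or $H_3$, any word over the standard generators can be reduced to a geodesic in linear time. The groups covered include those of type $(2,3,n)$ with $n\ge 6$, and more generally all two-dimensional, sufficiently large and 3-free Artin groups. For these groups the result replaces the quadratic bound of Holt and Rees, and of Blasco-Garc\'ia, Cumplido, Holt, Morris-Wright and Rees, by the optimal one.
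\end{abstract}

\section{Introduction}

The purpose of this article is to prove the following.

\begin{theorem}\label{thm:main}
Let $G$ be an Artin group, with finite standard generating set $S$, whose Coxeter diagram has no subdiagram of type $A_3$, $B_3$ or $H_3$. Then there is an algorithm that reduces any word of length $\ell$ over $S$ to a geodesic in time $O(\ell)$.

The output is related to the input by free reductions and length preserving rules that each involve two generators.
\end{theorem}

The group is fixed, and time is measured on a random access machine with registers of $O(\log\ell)$ bits. The bound is optimal, since the input has to be read. It follows that the word problem in $G$, and membership of a standard parabolic subgroup, can be decided in linear time.

The groups of Theorem~\ref{thm:main} are those called \emph{locally reducible} by Charney \cite{Charney}. Reduction to geodesics by length preserving rules was introduced by Holt and Rees for large and sufficiently large groups \cite{HR12,HR13}. It was extended to 3-free groups in \cite{BCMW}, to the groups
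\[\langle a,b,c\mid aba=bab,\ ac=ca,\ {}_n(b,c)={}_n(c,b)\rangle\]
of type $(2,3,n)$ in \cite{HR23}, and to diagrams without $A_3$ or $B_3$ in \cite{BCHMR}. All of those algorithms are quadratic. Linear time algorithms are known for right-angled groups (see \cite{CGW}) and are easily obtained for two generators, but we know of none in the literature for the class of large type groups, or for type $(2,3,n)$.

In one respect our theorem is narrower than those of \cite{HR23,BCHMR}, whose statements allow $H_3$, that is, $n=5$. Our basic Lemma~\ref{lem:forbidden} fails for $H_3$, as it does for $A_3$ and $B_3$, and we claim nothing in that case. We do not use the main theorems of those articles.

As in the earlier work, we read the input from left to right, and when a letter cancels we bring its inverse to the end of the current geodesic. Three things make this fast. First, we always move the largest possible power of a generator. Secondly, we prove that a stretch of the word that has been rewritten in this way cannot be crossed again, other than by commutation, unless it follows a line in the plane of a Coxeter group of type $\tilde A_2$, $\tilde C_2$ or $\tilde G_2$. Thirdly, we store such a Euclidean stretch in a form that can be crossed in constant time.

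Section~\ref{sec:notation} fixes notation and recalls facts about two generators. Section~\ref{sec:tails} develops the properties of geodesics that we need. Section~\ref{sec:pull} describes the rewriting procedure, and Section~\ref{sec:sweeps} studies how successive calls of it interact. Section~\ref{sec:proof} proves the theorem; the data structures used there are supplied by three propositions that follow the proof.

The next example shows why our procedure is recursive, rather than a single pass from left to right.

\begin{example}
In type $(2,3,6)$ let $w=cbcbc\,a\,bcb\,a\,bcb\,a\,cbcb$. Apart from commutations, the only rule that applies is $bab\to aba$ in the middle. It makes further moves possible on both sides:
\begin{align*}
w&\to cbcbc\,(aba)\,cbc\,(aba)\,cbcb\to (cbcbcb)\,a\,bcbcb\,a\,bcbcb\\
&\to bcbcb\,a\,bcbcb\,a\,bcbcb\,c.
\end{align*}
So $wc^{-1}$ is not geodesic, but its reduction has to start in the middle and work leftwards before the letter $c$ can travel to the right.
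\end{example}

\section{Notation}\label{sec:notation}

We assume that $|S|\ge2$. The \emph{name} of a letter $s^{\pm1}$ is $s\in S$, and a \emph{syllable} is a nontrivial power of a generator. The \emph{kind} of an exponent is the class to which it belongs among $1$, $-1$, $\ge2$ and $\le-2$. We write ${}_k(s,t)$ for the alternating string $sts\cdots$ of length $k$, and $G_T$ for the Artin group on $T\subseteq S$.

For distinct generators we write $s\perp t$ if $m_{st}=2$, and $s\sim t$ if $3\le m_{st}\le\infty$. We put $s^\perp=\{t:t\perp s\}$ and $\St(s)=s^\perp\cup\{s\}$. For a word $f$, we write $f\perp s$ if all of its names lie in $s^\perp$, and $f\perp T$ if this holds for all $s\in T$. The hypothesis on $G$ says:
\begin{equation}\label{eq:hyp}
\text{if $a\sim b\sim c$, $a\perp c$ and $m_{ab}=3$, then $m_{bc}\ge6$.}
\end{equation}
We call such a triple $(a,b,c)$ \emph{special} if $m_{bc}<\infty$.

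A \emph{last letter} of $g\in G$ is the last letter of some geodesic for $g$. The names of the last letters are the \emph{descents} of $g$, and form the set $D(g)$.

We need four facts about $G_{\{s,t\}}$ when $3\le m=m_{st}<\infty$.

\begin{itemize}
\item[(D1)] Let $p(w)$ and $n(w)$ be the greatest lengths, capped at $m$, of a positive and of a negative alternating subword of a freely reduced word $w$. Then $w$ is geodesic if and only if $p(w)+n(w)\le m$, and it is the only geodesic for its element if $p(w)+n(w)<m$ \cite[Proposition 4.3]{MM}.

Consequently words with at most $m$ syllables are geodesic, no element has both $s$ and $s^{-1}$ as last letters, and every geodesic for an element with two descents has at least $m$ syllables. These consequences also hold for $m=2$ and $m=\infty$.

\item[(D2)] A cyclic word with $2m$ syllables represents $1$ if and only if its cyclic sequence of exponents has the form $(k,1,\dots,1,-k,-1,\dots,-1)$, with $m-1$ entries in each of the two constant strings (\cite[Lemma 39]{Crisp}, \cite[Lemma 3.1]{MP}).

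\item[(D3)] Let $\Delta={}_m(s,t)$. Each element is uniquely $X\Delta^r$, where $X$ is a positive word with $p(X)<m$. The maximal alternating subwords of $X$ are its \emph{factors}. If $r<0$, a geodesic is obtained by absorbing the copies of $\Delta^{-1}$ into distinct factors for as long as possible, longest first, with ties broken arbitrarily \cite{MM}. The length of the element is $\sum_{i=1}^m|r+\nu_i|$, where $\nu_i$ is the number of factors of length at least $i$ \cite[Proposition 2.1]{Walsh}.

\item[(D4)] If $m_{ab}=3$, then the names and the kinds of the syllables of a geodesic determine whether it equals some $b^ia^jb^k$ with $ijk\ne0$, and they determine the kinds of $i,j,k$.
\end{itemize}

Fact (D4) is read off from a list, as in \cite[Lemma 3.7]{HR23}. Up to reversal and inversion of letters, the words $b^ia^jb^k$ that are not unique geodesics are the following, with $i,j,k>0$. The word $b^iab^k$ has the further geodesics $b^{i-e}aba^eb^{k-1}$ $(1\le e\le i)$ and $b^{i-1}a^ebab^{k-e}$ $(1\le e\le k)$. The word $b^ia^jb^{-k}$ has the further geodesics $b^{i-1}a^{-1}b^{j-1}a^{1-e}bab^{e-k}$ $(1\le e\le k)$.

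\section{Descents and tails}\label{sec:tails}

\subsection{The existence of tails}

A \emph{rule} replaces a geodesic word of a 2-generator group $G_T$ by another geodesic for the same element. We call a word \emph{reduced} if no word obtainable from it by rules has a subword that is non-geodesic in a 2-generator group.

\begin{proposition}\label{prop:tails}
\begin{itemize}
\item[(i)] The geodesics of $G$ are the reduced words, and two geodesics for the same element are related by rules.
\item[(ii)] Let $|T|=2$. Each $g\in G$ is uniquely $zh$ with $D(z)\cap T=\emptyset$ and $h\in G_T$. Moreover $|g|=|z|+|h|$, and the last letters of $g$ with name in $T$ are those of $h$.
\end{itemize}
\end{proposition}

Part (i) is among the assertions of \cite{BCHMR}, and (ii) is close to results of \cite{CHR} for large type. We give a short direct proof below. It combines an induction in the style of Garside \cite{Garside} with the action on classes of words used in \cite{BCMW,HR23}. First we draw some consequences, which the induction will need.

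We write $z=\pi_T(g)$, and call $h$ the \emph{$T$-tail} of $g$. Similarly $\pi_s(g)$ is obtained by removing the longest possible power of $s$, the \emph{$s$-tail}, from the end of $g$. We say that $g$ \emph{admits} a string $s_1s_2\cdots s_k$ of names if $s_1\in D(g)$ and $\pi_{s_1}(g)$ admits $s_2\cdots s_k$. From (ii) and (D1) we get:
\begin{itemize}
\item[(R1)] if $g$ has distinct descents $s,t$, then $m_{st}<\infty$ and $g$ admits ${}_{m_{st}}(s,t)$;
\item[(R2)] if $s\perp t$, then $\pi_s$ and $\pi_t$ commute, and $g$ and $\pi_s(g)$ have the same $t$-tail.
\end{itemize}

\begin{lemma}\label{lem:forbidden}
Let $a\sim b\sim c$ with $a\ne c$.
\begin{itemize}
\item[(i)] If $g$ admits $a$ and $bc$, then $(a,b,c)$ is special and $g$ does not admit $bcb$.
\item[(ii)] No element admits both $ab$ and $cb$.
\end{itemize}
\end{lemma}

\begin{proof}
We exclude each configuration by reproducing it in a shorter element.

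(i) Put $g_1=\pi_b(g)$; it admits $c$ and $ab$. If $a\sim c$, this is the original configuration with the names permuted. So $a\perp c$. Then $g_2=\pi_a(g_1)$ admits $c$ and ${}_{m_{ab}-2}(b,a)$, so $m_{bc}<\infty$. If both labels are at least $4$, we have again reproduced the configuration. Hence one label is $3$ and the other is at least $6$.

Suppose that $m_{ab}=3$ and that $g$ admits $bcb$. Then $\pi_c(g_1)$ has descents $a,b$, and $g_2$ has descents $b,c$. So $g_3=\pi_a\pi_c(g_1)$ admits $ba$ and $bcbcb$. Then $\pi_c\pi_b(g_3)$ admits $a$ and $bcb$, which excludes this configuration. Finally, if $m_{bc}=3$, then $g_2$ admits $c$ and $bab$, which we have just excluded.

(ii) If $a\sim c$, then $\pi_a(g)$ admits $b$ and $ca$, contrary to (i). If $a\perp c$, then $g'=\pi_b\pi_a\pi_c(g)$ admits ${}_{m_{ab}-2}(a,b)$ and ${}_{m_{bc}-2}(c,b)$. This reproduces the configuration if both labels are at least $4$. If, say, $m_{ab}=3$, then $\pi_c(g')$ admits $a$ and $bcb$, contrary to (i).
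\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tails}]
We work with classes of reduced words under the equivalence $\approx$ generated by the rules, and define last letters and descents for these classes. A \emph{$T$-decomposition} is a product $z\cdot h$, where $z$ is a reduced class with no descent in $T$ and $h\in G_T$ is written as a geodesic. Every reduced class has one. We prove by induction on length that it is unique, and that every such product is reduced. Assume this up to length $n$. Then (R1), (R2) and Lemma~\ref{lem:forbidden} hold for classes of length at most $n$.

Consider the pairs $(u,x)$, where $u$ is reduced of length $n$ and $x^{-1}$ is not a last letter of $u$. Call $(u,x)$ and $(v,y)$ \emph{related} if, for some $T$ containing the names of $x$ and $y$, we have $T$-decompositions $u=z\cdot h$ and $v=z\cdot h'$ with $hx=h'y$. If the names agree, this just says that $x=y$ and $u\approx v$. By induction, a rule applied to $ux$ produces the word $vy$ of a related pair, and no such word has a non-geodesic 2-generator subword. So $ux$ is reduced, which proves the second assertion in length $n+1$. The first will follow once we know that the relation is transitive.

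So let $(v,y)$ be related to $(u,x)$ and to $(w,x')$, and let $a,b,c$ be the names of $x,y,x'$. If two of the names agree, the uniqueness of the decomposition of $v$ gives the result. Otherwise $\pi_b(v)$ admits ${}_{m_{ab}-1}(a,b)$ and ${}_{m_{bc}-1}(c,b)$. By Lemma~\ref{lem:forbidden} the diagram on $\{a,b,c\}$ is disconnected, and by symmetry two cases remain.

If $b\perp\{a,c\}$, let $v=z\cdot h$ be the $\{a,c\}$-decomposition. Then $x$ and $x'$ are last letters of $h$, and $u\approx zy(hx^{-1})$, $w\approx zy(hx'^{-1})$.

If $a\perp\{b,c\}$, then $v\approx v_1x$ and $u\approx v_1y$. Let $v_1=z\cdot h$ be the $\{b,c\}$-decomposition. That of $v$ is $zx\cdot h$, so $w\approx zxh'$ with $hy=h'x'$. Thus $u\approx zh'x'$ and $w\approx zh'x$.

In both cases $(u,x)$ and $(w,x')$ are related, and the induction is complete.

Now let a letter $x$ act on reduced classes by deleting a last letter $x^{-1}$ if there is one, and by appending $x$ otherwise. On the classes $z\cdot h$ with $z$ fixed, the letters of $T$ act by right multiplication in $G_T$. So this is an action of $G$. A reduced word sends the empty class to its own class, so reduced words that are equal in $G$ are equivalent. As geodesics are reduced, both parts follow.
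\end{proof}

All geodesics for $g$ therefore involve the same names, which form its \emph{support}. For any $U\subseteq S$ we define $\pi_U(g)$ by applying maps $\pi_q$ with $q\in U$ until no descent in $U$ remains. By Proposition~\ref{prop:tails}(ii) and induction, the result is independent of the choices and depends only on $gG_U$.

\subsection{Peaks and shoulders}

\begin{definition}
Let $s\sim t$ with $m_{st}<\infty$. An \emph{$\{s,t\}$-peak} is an element with descents $s$ and $t$. A \emph{$(t,s)$-shoulder} is an element that admits ${}_{m_{st}-1}(t,s)$ but not $s$. An element $z$ \emph{leans on} $s$ if $zG_{\St(s)}$ contains an $\{s,t\}$-peak for some $t$.
\end{definition}

The map $\pi_s$ takes $\{s,t\}$-peaks to $(t,s)$-shoulders.

\begin{lemma}\label{lem:shoulder}
Let $s\sim t$.
\begin{itemize}
\item[(i)] If $g$ is an $\{s,t\}$-peak, or admits $tsts$, then $q\perp\{s,t\}$ for all $q\in D(g)\setminus\{s,t\}$.
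\item[(ii)] If $g$ is a $(t,s)$-shoulder and $t\ne q\in D(g)$, then $q\perp t$ and $\pi_q(g)$ is a $(t,s)$-shoulder. If $q\sim s$ then $m_{st}=3$.
\item[(iii)] If $(a,b,c)$ is special and $g$ admits $a$ and $bc$, then the $\{a,b\}$-tail of $g$ has the form $b^ia^jb^k$, and $\pi_{\{a,b\}}(g)$ is a $(c,b)$-shoulder.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i), and the claims about labels in (ii), follow by applying Lemma~\ref{lem:forbidden}(i) to $g$ and $\pi_t(g)$. In (ii) the claim about $\pi_q(g)$ is clear if $q\perp s$. If $q\sim s$, then $\pi_q(g)$ admits $ts$ by (R1), and does not admit $s$ by Lemma~\ref{lem:forbidden}(ii). In (iii), $\pi_a\pi_b(g)$ is a $\{b,c\}$-peak. So $\pi_b\pi_a\pi_b(g)$ is a $(c,b)$-shoulder, and by (i) it does not have the descent $a$.
\end{proof}

In particular, if $z$ leans on $s$ then $\pi_{\St(s)}(z)$ is a $(t,s)$-shoulder for some $t$.

\begin{lemma}\label{lem:lean}
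Let $(a,b,c)$ be special, let $z$ be a $(c,b)$-shoulder, and let $p\in zG_{\St(a)}$ be an $\{a,r\}$-peak. Then $r=b$, the $\{a,b\}$-tail of $p$ has the form $a^ib^ja^k$, and $\pi_{\{a,b\}}(p)$ does not lean on $b$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:shoulder}(i) we may replace $p$ by $\pi_{a^\perp}(p)$, so that $y=\pi_a(p)$ equals $\pi_{\St(a)}(z)$. The element $\pi_c(z)$ admits $bcbc$, and hence so does $y$, by the same lemma. Thus the $(r,a)$-shoulder $y$ has the descent $b\sim a$. If $r\ne b$, then Lemma~\ref{lem:shoulder}(ii) gives $r\perp b$ and $m_{ra}=3$, contrary to \eqref{eq:hyp}. So $r=b$. Now $g=\pi_b(y)$ admits $a$ and $cbc$, and so does not admit $ab$. This gives the form of the tail, with $z'=\pi_{\{a,b\}}(p)=\pi_a(g)$.

Suppose that $z'$ leans on $b$. We have $c\in D(z')$, and $\pi_c(z')=\pi_a\pi_c(g)$ is a $(b,a)$-shoulder. If $q\in D(z')$ with $q\perp b$, then $q\perp c$, for otherwise $\pi_q\pi_c(z')$ would be a $(b,a)$-shoulder with the descent $c$. Repeating this, we see that $y'=\pi_{\St(b)}(z')$ differs from $z'$ by a word $\perp\{b,c\}$, and so admits $cb$. By Lemma~\ref{lem:forbidden}(ii), the shoulder $y'$ must be a $(c,b)$-shoulder, and then so is $z'$. Thus
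\[g\text{ admits $cbc$ and $acbcbc$.}\tag{$*$}\]
Put $u=\pi_c(g)$. It admits $a$ and $bc$, so $\pi_{\{a,b\}}(u)$ is a $(c,b)$-shoulder. Also $\pi_a(u)$ admits $ba$ and $bcbc$. So $g'=\pi_b\pi_a(u)$ admits $a$ and $cbc$, but not $ab$. Hence $\pi_a(g')=\pi_{\{a,b\}}(u)$, and the shorter element $g'$ also satisfies $(*)$. So $(*)$ is impossible.
\end{proof}

\section{Pulling a generator to the right}\label{sec:pull}

A \emph{block} is a syllable, or an element with support $\{s,t\}$ where $3\le m_{st}<\infty$. We keep a geodesic as a \emph{list} of blocks whose lengths add up to the length of their product. We write $\lambda(B)$ for the length of the longest string admitted by a block $B$. By the syllables of $B$ we mean those obtained by removing tails of alternate names.

The operation $\Take(s)$ repeats the following for as long as possible: if the last block that is not $\perp s$ has the descent $s$, remove its $s$-tail. It returns the product of what it has removed, and \emph{fails} if that is trivial.

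The operation $\Cut(s)$ is used when $\Take(s)$ fails although $s$ is a descent of the list. It sets aside the longest suffix $f\perp s$ of the list. If the last remaining block has a descent $u\perp s$, it also splits off the $u$-tail of that block and adds it to $f$. The last block now has a descent $t\sim s$, which we call the \emph{obstacle}. What remains of the list is an $\{s,t\}$-peak.

\begin{procedure}\label{proc:pull}
$\Pull(s)$ replaces the list $w$ by a list for $\pi_s(w)$, and returns the $s$-tail.
\begin{enumerate}
\item Do $\Take(s)$. If now $s\notin D(w)$, return the result.
\item Do $\Cut(s)$, setting aside $f$. Let $t$ be the obstacle.
\item Do $\Take(t),\Take(s),\Take(t),\dots$ until one fails. Let $h\in G_{\{s,t\}}$ be the product, from right to left, of the results.
\item While $s\in D(w\,\pi_s(h))$, choose $y\in D(w)\cap\{s,t\}$ and put $h:=\Pull(y)\,h$.
\item Append the block $\pi_s(h)$, and then $f$, to $w$. Return the $s$-tail of $h$ times the result of Step 1.
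\end{enumerate}
\end{procedure}

Correctness follows from Proposition~\ref{prop:tails} by induction on length.

An execution of Steps 2--5 is a \emph{cell}, with \emph{type} $\{s,t\}$, \emph{label} $m_{st}$ and \emph{exit} $s$. It is \emph{opened} at the block that contains the obstacle. It \emph{takes} syllables in Step 3 and \emph{pulls} them in Step 4; in either case we say that it \emph{draws} them. The final value of $h$ is a peak. So the word drawn has at least $m_{st}$ syllables, and the new block is a $(t,s)$-shoulder.

If a cell takes two consecutive syllables of a block, then it takes all the rest of that block. We then say that it \emph{swallows} the block.

\begin{lemma}\label{lem:shape}
After Step 3, the $\{s,t\}$-tail of the list is trivial or a syllable, except in the following case. There is a special triple $(a,b,c)$ with $\{b,c\}=\{s,t\}$, the tail is $c^jb^k$, and $\Cut(b)$ finds the obstacle $a$, setting aside a word $\perp\{b,c\}$.
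\end{lemma}

\begin{proof}
Suppose that the list $v$ admits $bc$, where $\{b,c\}=\{s,t\}$. Let $\Cut(b)$ set aside $f$ and find the obstacle $a$. Then $v'=\pi_{b^\perp}(v)$ is an $\{a,b\}$-peak. We pass from $v$ to $v'$ by steps $\pi_q$ with $q\perp b$, and every element on the way admits $bc$.

Suppose that some step $g\mapsto\pi_q(g)$ has $q\sim c$, and take the last such. Then $\pi_b(g)$ is a $\{q,c\}$-peak, so $\pi_b(v')$ is a $(c,q)$-shoulder. If $a=c$, then $g$ admits $qc$ and $bc$, contrary to Lemma~\ref{lem:forbidden}(ii). If $a\ne c$, then $\pi_a\pi_b(v')$ is a $(c,q)$-shoulder with the descent $b$, contrary to Lemma~\ref{lem:shoulder}(ii).

So $v$ differs from $v'$ by a word $\perp\{b,c\}$, and in particular $f\perp\{b,c\}$. As $\Take(c)$ fails, $a\ne c$. Now apply Lemma~\ref{lem:forbidden}(i) to $v'$.
\end{proof}

In the exceptional case we call $\Pull(b)$, and all cells within it, \emph{auxiliary}. All other pulls and cells are \emph{main}. A cell makes at most one main pull, and afterwards the list has no descent in its type. A cell of label $m$ takes at least $m-1$ syllables, or at least $m-2\ge4$ in the exceptional case.

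\begin{lemma}\label{lem:local}
\begin{itemize}
\item[(i)] Suppose that a cell of label $m$ pulls $x$ last, and that its block $B$ has $\lambda(B)=m-1$. Then the leftmost syllable of $B$ does not have name $x$.
\item[(ii)] If $r$ is drawn, then either it is taken at once, or a cell is opened that takes the obstacle and then takes $r$.
\item[(iii)] If a cell with exit $r$ is opened at a block with support $\{s,t\}\not\ni r$, then at most one syllable of the block remains after the obstacle is taken. If one remains, then the cell has label $3$ and $m_{st}\ge6$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $x^kh=Bs^e$, where $s$ is the exit. If $B$ began with $x$, then by (D1) the element $h=(x^{-k}B)s^e$ would already have $s$-tail $s^e$, and the pull would not have been made. Part (ii) holds because every cell takes at least two syllables. In (iii), what remains is $\perp r$, by (ii). If it is nontrivial, then the third $\Take$ fails, so the label is $3$ and \eqref{eq:hyp} applies.
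\end{proof}

\begin{lemma}\label{lem:aux}
An auxiliary pull for the triple $(a,b,c)$ has one or two cells, both of type $\{a,b\}$. The first leaves a block $b^ia^j$, and the second a block $a^{i'}b^{j'}$.

Suppose that it is followed by a main pull, with cell $E$. Then the next two syllables removed from the list to the left of these blocks have names $c$ and $b$. The first is taken by $E$. After one auxiliary cell, $E$ also takes the second, then takes $c$ and draws $b$. After two auxiliary cells, $E$ makes both an auxiliary and a main pull, and its first auxiliary cell takes the second syllable and then draws $a$.
\end{lemma}

\begin{proof}
The first cell is opened at a peak that admits $a$ and $bc$. By Lemma~\ref{lem:shoulder}(iii), its block is a suffix of a word $b^ia^j$, and it involves both names. If this cell pulls, then it pulls $a$, by Lemma~\ref{lem:local}(i). Lemma~\ref{lem:lean} then gives the type and the block of the second cell. A pull by that cell would have name $b$, which Lemma~\ref{lem:lean} forbids.

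The cell $E$ is opened at $b^i$. It takes at least four syllables and draws at least six, which settles the case of one cell. With two cells, it takes $b^i$, a power of $c$, $b^{j'}$ and another power of $c$, and is then stopped by $a^{i'}$. So it must make two pulls, the first with obstacle $a^{i'}$. No power of $a$ to the left of this obstacle can be taken with it, since none could be taken before and only powers of $c$ have been removed there since.
\end{proof}

The tests in Steps 1 and 4 will be made by a finite automaton. For sufficiently large groups the next result is proved in \cite{HR12,HR13}.

\begin{lemma}\label{lem:regular}
The geodesic words of $G$ form a regular language.
\end{lemma}

\begin{proof}
It is enough to find, for each letter $x$, an automaton that accepts a geodesic exactly when $x$ is one of its last letters.

Regard the word as a list of single letters, and consider the following nondeterministic procedure $\Test(x)$, where $x$ has name $s$. If $\Take(s)$ succeeds, accept or reject according to the sign. Otherwise do Steps 2 and 3, and discard $f$. Optionally make an auxiliary pull, of either form in Lemma~\ref{lem:aux}. Accept if $x$ is a last letter of $h$. Otherwise guess a letter $y$ with name in the type of the cell, such that $yh$ is geodesic with last letter $x$, and continue with $\Test(y)$. Reject whenever a step is impossible.

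This is correct on geodesics, by Lemma~\ref{lem:shape} and because (D1) does not distinguish $yh$ from $y^kh$ for $k>0$. By (D1) and (D4), it needs only finite memory and the kinds of the syllables taken or inserted.

Consider an input $uv$. The computation is independent of $u$ until an operation first passes over all that remains of $v$. We claim that only boundedly many later operations alter this remainder. Once $\Take(s)$ has passed over it, it contains no name equal or adjacent to $s$. So if a later cell is opened in it, the second $\Take$ of that cell passes over it too, and the name of the obstacle disappears from it. Blocks inserted by auxiliary cells are used up within the next two main cells. If a $\Cut$ passes over the remainder, it is discarded, either at once or at the next main cell. This proves the claim.

The effect of $v$ is thus determined by the possible states at that first moment, together with the responses of the remainder to operation sequences of bounded length. There are finitely many possibilities for these data, so the Myhill--Nerode theorem applies.
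\end{proof}

Let $\varphi$ be the homomorphism onto the finite syntactic monoid of this language. Geodesics for the same element have the same image, so $\varphi$ is defined on blocks and lists. It determines their last letters.

\section{Chains and sweeps}\label{sec:sweeps}

To multiply the list by an input letter $s^\eps$, we append that letter, unless $s^{-\eps}$ is a last letter. In that case we call $\Pull(s)$, obtain $s^e$, and append $s^{e+\eps}$ if it is nontrivial. Between calls we allow adjacent blocks with mutually commuting, disjoint supports to be interchanged. In this section we count the cells that arise from an input of length $\ell$.

\subsection{How one call meets another}

The blocks left by the main cells of one such call form a \emph{chain}. We number them from the left, starting at $1$, and call this number the \emph{height}. A block is \emph{high} if its height is at least $7$. A block of a chain is \emph{touched} when it is first altered.

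For a block $B$ of a chain we write $T=\{s,t\}$ for its support, where $s$ is the exit, so that its last syllable has name $t$. If its height is at least $2$, we write $B^-$ for its predecessor and $t^-$ for the name of the last syllable of $B^-$. The exit $x\in T$ of $B^-$ is the \emph{entry} of $B$. The part of the list between $B^-$ and $B$ is the \emph{gap}.

\begin{lemma}\label{lem:sealed}
Let $B$ be an untouched block of a chain, and let $z$ be the part of the list before it.
\begin{itemize}
\item[(i)] The element $zB$ is the image under $\pi_s$ of a $T$-peak.
\item[(ii)] If $B$ has height at least $2$, then $D(z)\cap T=\emptyset$, the gap is $\perp x$, and $B^-$ is untouched.
\item[(iii)] If $B$ has height at least $3$, then no cell is opened at $B$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) hold when $B$ is made. Only letters $\perp T$ can cross $B$, so (i) and the condition on $D(z)$ persist. Such letters are $\perp x$. Hence every cell opened in the gap has type contained in $x^\perp$, and every operation that reaches $B^-$ is for a name in $x^\perp$. It takes nothing from $B^-$. Nor can it open a cell there, since its name would be a descent of a $(t^-,x)$-shoulder and adjacent to $t^-$. This proves (ii).

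If a cell with exit $q$ is opened at $B$, then $q\perp t$, $q\sim s$ and $m_{st}=3$, by Lemma~\ref{lem:shoulder}(ii). Lemma~\ref{lem:local} gives $\lambda(B)=2$ and $x=t$. So $(t,s,q)$ is special and $z$ is a $(q,s)$-shoulder. By Lemma~\ref{lem:lean}, $B^-$ has the form $t^is^j$ and the list before it does not lean on $s$. But the entry of $B^-$ is $s$, by Lemma~\ref{lem:local}(i), so this contradicts (i) for the predecessor of $B^-$.
\end{proof}

Two consequences will be used repeatedly. A cell that swallows a block of height at least $2$ makes no pull. And if a name $r\sim x$ is taken from before $B$ while $B^-$ is untouched, then $r=t^-$, and this touches $B^-$.

\begin{definition}
A \emph{run} is a sequence of consecutive blocks of a chain, with their gaps, whose syllables have names following one of the periodic patterns below. Brackets enclose blocks. All other letters in the gaps must be $\perp$ the three names of the pattern.
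\[
\begin{array}{lll}
{\rm I}&[rs]\,[tr]\,[st]\cdots&m_{rs}=m_{st}=m_{tr}=3\\
{\rm II}&[tst]\,[qsq]\cdots&m_{st}=m_{sq}=4,\ q\perp t\\
{\rm III}&[tst]\,r\cdots&m_{st}=m_{tr}=4,\ r\perp s\\
{\rm IV}&[bcbcb]\,a\cdots&(a,b,c)\text{ special},\ m_{bc}=6\\
{\rm V}&[cbcbc]\,[ab]\,c\,[ba]\cdots&(a,b,c)\text{ special},\ m_{bc}=6
\end{array}
\]
\end{definition}

\begin{proposition}\label{prop:sweep}
Suppose that a call touches a high block. Then, within a bounded number of cells, either it reaches its last main cell, or it has touched all remaining high blocks of that chain, or it begins a \emph{sweep} of the chain. This means that the remaining high blocks form a run, and that the call uses them up periodically, with one main cell per block.
\end{proposition}

\begin{proof}
We follow the call down the chain, for as long as the blocks concerned have height at least $3$. Let $B$ be touched, and put $\lambda=\lambda(B)\ge m_{st}-1$. By Lemma~\ref{lem:sealed}(iii), its last syllable is taken. Unless the call ends in Step 1, this is done by a cell $C$, of type $\{t,r\}$ say, and the part $f$ of the list after $B$ is $\perp t$. By Lemma~\ref{lem:sealed}(ii), $t$ is then no longer a descent. Call the touch \emph{regular} if $C$ goes on to draw $r$. We first consider regular touches in which $C$ does not swallow $B$. We use Lemma~\ref{lem:local} and \eqref{eq:hyp} without further mention.

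\smallskip
{\bf Case 1:} $r\sim s$. A cell of type $\{s,r\}$ is opened at $B$. So $\lambda=2$, $m_{st}=3$ and $x=t$. That cell takes $r=t^-$ and draws $s$. This is Case 1 for $B^-$.

\smallskip
{\bf Case 2(a):} $r\perp s$ and $\lambda\ge3$. A cell $C'$ of type $\{t,r\}$ is opened at the third syllable from the right. Since $\lambda=4$ would require $m_{st}\ge6$, we have $\lambda=3$, $m_{st}\le4$ and $m_{tr}\ge4$. So $C'$ takes $r$ and $t$ from before $B$. If $x=t$, it swallows $B^-$. If $x=s$, it takes $r$ from the gap and $t=t^-$, and draws $r$. This is Case 2 for $B^-$. When $m_{st}=4$ we must have $x=s$ and Case 2(a) again, and then $m_{tr}=4$.

\smallskip
{\bf Case 2(b):} $r\perp s$ and $\lambda=2$. Here $(s,t,r)$ is special and $x=t$. So $r=t^-$ and $\lambda(B^-)\ge5$. Cases 1 and 2 are impossible for $B^-$, so it is $C$ itself that touches $B^-$. Either $C$ makes no pull, or we have Case 3(c) below for $B^-$, with obstacle $s$.

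\smallskip
{\bf Case 3:} $r=s$. The obstacle $q$ lies in $f$, so $q\perp t$. A cell $C'$ of type $\{s,q\}$ takes $q$, takes $s$ from $B$, and draws $q$.

(a) If $\lambda=2$, then $(t,s,q)$ is special and $x=t$. So $C'$ takes $q$ from the gap and $s=t^-$, and draws $q$. This is Case 2 for $B^-$. It is Case 2(b), since in Case 2(a) the cell $C'$ could draw only five syllables. As $C'$ needs a sixth syllable, Case 3(c) follows.

(b) If $\lambda=3$, then $m_{sq}\ge4$. So $C'$ takes $q$, and is then stopped by the leftmost syllable $t$ of $B$. Hence $m_{sq}=m_{st}=4$, $x=s$ and $q=t^-$. We have Case 3 for $B^-$, with obstacle $t$, and the labels show that it is Case 3(b).

(c) If $\lambda\ge4$, then $C'$ is stopped by the fourth syllable. Hence $m_{sq}=3$, $\lambda=5$, $m_{st}=6$ and $x=s$. The next cell takes $s$ and $q=t^-$, and draws $s$ against the obstacle $t$. The labels show that this is Case 3(a) for $B^-$.

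\smallskip
A main cell whose touch is not regular is the last main cell, and so is one that swallows $B$. So a touch by a main cell leads quickly to the last main cell, or to one of the cycles
\[1\to1,\qquad 3(b)\to3(b),\qquad 2(a)\to2(a),\qquad 3(c)\to3(a)\to2(b)\to3(c).\]
There is no way out of these, and they give the patterns I, II, III and V.

\smallskip
{\bf Touches by auxiliary cells.} An auxiliary cell has label $3$ and can only open a cell of its own type, so Cases 1--3 are impossible for it. Either it swallows $B$, or $t$ is the last syllable taken in its auxiliary pull. We may assume that several main cells follow, and we use the notation of Lemma~\ref{lem:aux}.

Suppose that $B$ is swallowed. Then $c$ and $b$ are next taken from before $B$. If $x=b$, then $E$ touches $B^-$ when it takes $c$. If $x=a$, then $B^-$ is touched regularly when $b$ is taken. Should that be done by an auxiliary cell, it swallows $B^-$ and opens no second cell, and then the next block is touched by a main cell.

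Suppose that $B$ is not swallowed. There is no $b$ in $f$, and $b$ can be taken once $c$ has been. So $s\in\{b,c\}$, or the rest of $B$ is $\perp b$. The latter would give $t=a$, $\lambda=2$ and $m_{sa}=3$, contrary to \eqref{eq:hyp}.

Let $s=b$, so that $b$ is taken from $B$. If $E$ takes it, then $E$ takes $c$ and draws $b$ from before $B$, and we argue as in the swallowed case. If an auxiliary cell takes it, that cell draws $a$. This is impossible for $\lambda=2$, by Lemma~\ref{lem:sealed}, because then $x=a$. So the cell swallows the rest of $B$.

Finally let $s=c$, so that $t=b$. Unless $E$ swallows $B$, it takes $c$ from $B$, and its first auxiliary cell takes $b$ and draws $a$. A second auxiliary cell is then opened at the fifth syllable. That cell makes no pull, so $\lambda=5$, $m_{bc}=6$ and $x=c$. It takes $a$ from the gap and $b=t^-$, which reproduces the present situation at $B^-$. This cycle gives pattern IV.

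In each of the five cycles the gap is $\perp x$, and the other two names of the pattern are drawn across what is left of it. So the gaps are as required for a run.
\end{proof}

\begin{proposition}\label{prop:count}
There are at most $\ell$ sweeps. Outside the sweeps there are $O(\ell)$ touches of high blocks and $O(\ell)$ cells.
\end{proposition}

\begin{proof}
There are at most $\ell$ calls, and each chain is swept at most once. When a cell takes a syllable from a 2-generator block without swallowing it, at most one further $\Take$ of that cell succeeds. So a cell touches at most three high blocks, and the bound on touches follows from Proposition~\ref{prop:sweep}.

Fix a large constant $K$. Let $\Psi$ be the sum of $\min(\lambda(B),K)$ over all blocks $B$ other than untouched high ones. Input letters, new blocks of height less than $7$ and touches outside sweeps add $O(\ell)$ to $\Psi$ in total. A sweep adds $O(1)$: each turn of its cycle leaves behind at most one syllable apart from high blocks, and does so only if it has removed one from a gap. Splitting a block in a $\Cut$ does not increase $\Psi$, by Lemma~\ref{lem:local}(iii).

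A successful $\Take$ lowers $\Psi$, unless it leaves a block with $\lambda\ge K$. Suppose that it does leave one. The bounds $\lambda\le5$ in Cases 1--3 used only Lemma~\ref{lem:local}(ii) and (iii), so they hold for any block. Hence, if the cell draws again, the block is swallowed by that cell or the next. If it does not draw again, then it is the last main cell or it is auxiliary. In the latter case, unless the call is about to end, Lemma~\ref{lem:aux} provides a cell that takes from the block and does draw again. So, apart from $O(1)$ per call, these exceptional operations come in groups of bounded size, each followed by a swallowing that lowers $\Psi$ by $K-O(1)$. For large $K$ this pays for them.

Every cell takes at least two syllables. An auxiliary cell leaves a block with $\lambda=2$, while a high block contributes nothing. So the main cells outside sweeps number $O(\ell)$, and each has at most two auxiliary cells.
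\end{proof}

\subsection{The geometry of a run}

Let $P$ be the word formed by the syllables of the pattern in a run, and let $R$ be the set of its three names. These syllables trace a gallery in the Euclidean plane, tessellated by the Coxeter group on $R$. Each crosses one reflection line, and we call its exponent the \emph{weight} of that line.

The gallery follows a line $H_0$, each block going halfway round a vertex of $H_0$. It crosses once each line that meets some segment of $H_0$. We draw $H_0$ horizontally, with the gallery below it and running to the right, and let $H_1$ be the next parallel line below. A line that meets $H_0$ at abscissa $p$ and $H_1$ at $p+d$ has \emph{drift} $d$. In suitable units, the vertices on $H_0$ and the drifts of the lines through them are as follows.
\[
\begin{array}{lcl}
\text{pattern}&\text{period}&\text{vertex: drifts}\\\hline
{\rm I}&2&0:\{\pm1\}\\
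{\rm II}&1&0:\{0,\pm1\}\\
{\rm III}&2&0:\{0,\pm1\};\quad 1:\{0\}\\
{\rm IV}&2&0:\{0,\pm1,\pm3\};\quad 1:\{0\}\\
{\rm V}&6&0:\{0,\pm1,\pm3\};\quad 2\text{ and }4:\{\pm1\};\quad 3:\{0\}
\end{array}
\]

\begin{lemma}\label{lem:follow}
Suppose that $\Pull$ or $\Test$, applied to a geodesic $uPv$, takes a letter from $P$. After a bounded number of further cells, and until it stops or comes within a bounded distance of the left end of $P$, its main cells lie at the successive vertices of label at least $3$ on $H_0$, or on $H_1$. Before its main pull, each draws one syllable for each other line through its vertex, with the weight of that line as exponent.
\end{lemma}

\begin{proof}
While several periods of $P$ remain, no name in or adjacent to $R$ can be taken from $u$. So a cell that takes a letter from $P$ and then draws its other name has type contained in $R$. By Lemmas~\ref{lem:local}(ii) and~\ref{lem:aux}, after a bounded number of cells all types lie in $R$ and $v$ plays no further part.

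From then on we are working at the end of a gallery between $H_0$ and $H_1$ that crosses no line twice. An auxiliary cell replaces three syllables by three, so by (D2) it preserves this property and the weights. A main cell of label $m$ draws $m-1$ or $m$ syllables before its main pull. If it draws $m-1$, then its entry and exit correspond to the same line. If it draws $m$, then the line of its entry is not crossed by the remaining gallery, and so all later cells draw $m-1$. Thus the main cells follow at most two lines in turn. A non-horizontal line stays between $H_0$ and $H_1$ only for a bounded distance, and a horizontal one is never left.
\end{proof}

A call that followed $H_0$ would swallow a block, so a sweep follows $H_1$. We call a main cell of a sweep \emph{flat} if its block has $\lambda=m-1$, where $m$ is its label.

For $\eps=\pm1$, two weighted lines with drifts $d>d'$ and weights $k,k'$ form an \emph{$\eps$-bad pair} if $k\ne\eps$ and $k'\ne-\eps$. We call $H_i$ \emph{$\eps$-clear} if no such pair meets on it. This says that the weights at each vertex, in order of decreasing drift, have the form $(\eps,\dots,\eps,*,-\eps,\dots,-\eps)$. A vertex is \emph{uniform} if its weights are all $1$ or all $-1$.

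\begin{lemma}\label{lem:flat}
\begin{itemize}
\item[(i)] A cell of a sweep that pulls $x^k$ is flat if and only if its vertex is uniform, or $k=\pm1$ and no $k$-bad pair meets there. It then returns the exponent $k$, and its block has the same weights in reverse order.
\item[(ii)] Let $m\ge3$, and let $h$ have $m-1$ syllables with exponents $(\eps,\dots,\eps,*,-\eps,\dots,-\eps)$. Let $x$ be the name with which $h$ does not begin. If $x^{-\eps}h$ is a peak, then these exponents are all $1$ or all $-1$.
\item[(iii)] If $H_0$ and $H_1$ are both $\eps$-clear, then no $\eps$-bad pair meets between them.
\item[(iv)] If $H_0$ is $\eps$-clear and $H_1$ is $(-\eps)$-clear, then the weights of the lines of each drift change only a bounded number of times along the run.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:local}(i) and (D2).

(ii) Appending a suitable letter to $x^{-\eps}h$ gives a non-geodesic word with $m+1$ syllables. By (D1), this consists of a positive part and a negative part, and the interior syllables of each part have exponent $\pm1$. So $h$ has constant sign, and the syllable marked $*$ is interior or already has exponent $\pm1$.

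(iii) Let such a pair leave $H_0$ at $p<p'$, with drifts $d,d'$, so that $d-d'>p'-p$. Since $H_0$ is $\eps$-clear, no line through $p$ with drift $d_1\le d$ has weight $\eps$, and no line through $p'$ with drift $d_1'\ge d'$ has weight $-\eps$. The table shows that we can choose $d_1-d_1'=p'-p$. This gives a bad pair meeting on $H_1$.

(iv) We may take $\eps=1$. Let $\omega(L)$ be the weight of $L$ if that is $\pm1$, and $0$ otherwise. Then $\omega$ is non-decreasing with the drift at a vertex of $H_0$, is non-increasing at a vertex of $H_1$, and vanishes at most once at each. Let $L_1,L_2$ be consecutive lines of drift $d>0$, from left to right. By the table there is a line $L$ through $L_2\cap H_0$ and $L_1\cap H_1$. So $\omega(L_1)\le\omega(L)\le\omega(L_2)$, and these do not all vanish. Hence the weights of drift $d$ change at most twice, and similarly for $d<0$. Where the weights of drifts $1$ and $-1$ are constant, they are equal. A line of drift $0$ meets a line of each of these drifts at a single vertex on $H_0$ or $H_1$, so it has that weight too.
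\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Theorem~\ref{thm:main} follows from the next statement, since every change that the algorithm makes to the list is a sequence of rules or a free reduction.

\begin{theorem}\label{thm:details}
The algorithm described at the start of Section~\ref{sec:sweeps} can be implemented so that it processes an input of length $\ell$, and writes out the resulting geodesic, in time $O(\ell)$.
\end{theorem}

A \emph{strip} is a run, without the extra letters in its gaps, together with a sign $\eps$ for which $H_0$ is $\eps$-clear. It is \emph{simple} if its weights change at most $C$ times, where $C$ is a sufficiently large constant. It is \emph{good} if it is simple or $H_1$ is $\eps$-clear. Removing blocks from its ends preserves goodness. We store the list as a sequence of \emph{items}, each of which is a block or a good strip. Propositions~\ref{prop:lists}--\ref{prop:strips} below show that each operation on items used in the proof takes amortised constant time.

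\begin{proof}[Proof of Theorem~\ref{thm:details}]
Items record their chains and heights, so we can recognise a sweep a bounded number of cells after it begins. A block is swallowed in one multiplication. When a $\Take$ or $\Cut$ stops at a strip, we unpack two periods from its right end into blocks.

\emph{Making strips.} Fix a large constant $M$. As the recursion returns through a sweep, we leave out the cells whose blocks have height less than $M$, and a bounded number at the other end. Of the rest, consider those to the left of the leftmost cell that is not flat. By Lemma~\ref{lem:flat}(i) they all pass on the same exponent, so their blocks form a strip. We assemble it, moving the extra letters of its gaps to the right. We then unpack blocks from its right end until it is good, and call these blocks \emph{surplus}. No test of descents is needed during the assembly, because Step 4 always ends after a main pull.

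\emph{Crossing strips.} Suppose that a sweep reaches a long strip. We know that it will cross the whole strip. By Lemma~\ref{lem:follow}, the state of the list when it arrives within $M+O(1)$ cells of the left end is determined by boundedly many weights there. We move directly to that state, and continue the recursion. When it returns an exponent $k$, we test whether all of the omitted cells are flat. If so, we replace the strip by the strip that they produce. If not, we remove vertices from the right end until the remaining cells are flat, and we carry out the removed cells one by one. If assembly of the new strip has already stopped, we carry out all of the omitted cells one by one.

\emph{The running time.} There are at most $\ell$ strips, one for each sweep.

Call a block \emph{dead} if it lies above a high block of its chain that has $\lambda\ge m$, where $m$ is the label of the latter. A sweep continues through all lower high blocks, and these have $\lambda=m-1$. So a dead block is never touched within a sweep. Either it is touched outside the sweeps, or it survives in the output. By Proposition~\ref{prop:count}, there are $O(\ell)$ dead blocks.

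Consider a surplus block. The strip that ended with it was not good, so by Lemma~\ref{lem:flat}(iv) its line $H_1$ is not clear for either sign. Any later sweep through the block therefore has a cell in that stretch that is not flat. The block of this cell is high, by the choice of $M$. Hence, with $O(1)$ exceptions per sweep, the cells that use up surplus blocks produce dead blocks. The other surplus blocks are touched outside sweeps or survive. So there are $O(\ell)$ surplus blocks.

A block of a chain is stored as a separate item only if it was made outside a sweep, is dead or surplus, or is one of $O(1)$ blocks associated with a sweep, a strip or a cell outside the sweeps. So there are $O(\ell)$ such blocks. A main cell of a sweep is carried out individually only if it uses up such a block, produces a dead block, or is one of $O(1)$ cells associated with a sweep or a strip. Together with Proposition~\ref{prop:count}, this shows that $O(\ell)$ cells are carried out individually.

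Each of these cells creates $O(1)$ items. It needs $O(1)$ operations, and $O(1)$ more for each item that it uses up. The total time is therefore $O(\ell)$. At the end we unpack the strips, and write out each block by (D3) in time proportional to its length.
\end{proof}

It remains to supply the data structures. We use the finger trees of Hinze and Paterson \cite{HP}. These store a sequence together with the product of its entries in a monoid with constant time multiplication. Insertion and deletion at either end take amortised constant time, and concatenation takes amortised time logarithmic in the size of the shorter sequence. We never copy a sequence or split it in the middle. So the potential $\sum\log(1+\text{size})$ shows that concatenation, too, takes amortised constant time. We refer to these structures as \emph{deques}.

The first construction is a simple relative of Simon's factorisation forests \cite{Simon}.

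\begin{proposition}\label{prop:lists}
Sequences of items can be stored so that, in amortised constant time, we can concatenate two of them, evaluate $\varphi$, or split one at its last item that is not $\perp s$.
\end{proposition}

\begin{proof}
A sequence with support $U$ is stored as a single item, or as a deque of at least two \emph{children}, with product taken under $\varphi$. Each child is an item or a stored sequence of smaller support, and any two consecutive children together have support $U$. The depth is at most $|S|$.

To concatenate two sequences with joint support $U$, regard each as a deque of children for $U$, possibly with one entry. If the two children that become adjacent do not together have support $U$, concatenate them recursively. Then join the deques.

The item at which we must split, if it exists, lies in one of the last two children. Remove these, split recursively, and reassemble the two sides by concatenation.
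\end{proof}

\begin{proposition}\label{prop:blocks}
Elements of a group $G_{\{s,t\}}$ with $3\le m_{st}<\infty$ can be stored so that products, $s$-tails and values of $\varphi$ are found in amortised constant time.
\end{proposition}

\begin{proof}
Write $h=X\Delta^r$ as in (D3). Each factor begins with the last letter of its predecessor, so $X$ is determined by its first letter and the lengths of its factors. We store that letter, $r$, the numbers $\nu_i$, and a deque of the lengths in which each maximal constant string is a single entry.

Conjugation by $\Delta$ changes only the first letter. In a product, two factors may merge at the junction. The merging continues only when their lengths add up to $m_{st}$, and then both disappear. So all but $O(1)$ steps of a multiplication delete an entry. By the length formula, $k\mapsto|hs^k|$ is piecewise linear with boundedly many pieces, which are determined by $r$, the $\nu_i$ and the end of $X$. Its minimum gives the $s$-tail.

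The geodesic of (D3) absorbs $\Delta^{-1}$ into all factors longer than some $d$, and into any $j$ of the $\mu$ factors of length $d$. Apart from a final power of $\Delta$, it is produced by a finite transducer from the sequence of lengths with those $j$ marked. So its value $F(j)$ under $\varphi$ is determined by the image of the marked sequence in a finite monoid, of order $Q$ say, and $F(j)$ does not depend on which $j$ are marked.

Consider the part of the sequence up to the $Q$-th factor of length $d$, and mark the first $i$ of these factors, for $0\le i\le Q$. Two of the markings have the same image. Hence $F$ has a period of at most $Q$ on $[Q,\mu-Q]$, and we may assume that $j$ or $\mu-j$ is bounded. We then mark the first $j$ factors of length $d$, or all but the first $\mu-j$. Only finitely many transducers on the unmarked sequence are now involved, so the product in one finite monoid, kept in the deque, determines $\varphi(h)$.
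\end{proof}

\begin{proposition}\label{prop:strips}
Strips can be stored so that the following take amortised constant time.
\begin{itemize}
\item[(i)] Adding or removing a block at either end, joining two strips of the same sign, and testing goodness.
\item[(ii)] For a good strip and an exponent $k$, deciding whether the cells along $H_1$, apart from a bounded number at the ends, are all flat, and if so forming the strip that they produce.
\item[(iii)] Evaluating $\varphi$ on a good strip.
\end{itemize}
\end{proposition}

\begin{proof}
We store the pattern, the segment of $H_0$, the sign $\eps$ and, for each drift, a linked list of the maximal constant strings of weights.

For each pair of drifts $d>d'$, mark the lines of drift $d$ with weight other than $\eps$, and those of drift $d'$ with weight other than $-\eps$. The marked lines meet $H_0$ in distinct points. Consider the consecutive pairs of them in which the left line has drift $d$ and the right line has drift $d'$. We keep the points where these pairs meet in a deque, each recorded by its displacement from the previous one. We also keep the positions of the first and last points relative to the ends of the segment. Total displacement and greatest relative height form a monoid, so the highest of these points is available. It is the highest meeting point of any $\eps$-bad pair with these drifts.

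(i) The first and last marked lines of a drift lie in its first and last two constant strings. So changing an end or joining two strips alters $O(1)$ entries, all at the ends. By Lemma~\ref{lem:flat}(iii), $H_1$ is $\eps$-clear exactly when all stored points lie strictly below it.

(ii) In a simple strip, the weights at the vertices are periodic between boundedly many known positions, so the question is decided by arithmetic. Suppose that the strip is good but not simple. If $k=\eps$, all of the cells are flat. If $k\ne\eps$, their flatness would make $H_1$ $(-\eps)$-clear away from the ends, contrary to Lemma~\ref{lem:flat}(iv) and the choice of $C$.

The new strip consists of the same weighted lines, apart from $O(1)$ at each end, with $H_1$ in place of $H_0$. For a simple strip we rebuild the deques, which have bounded size. Otherwise the marked lines meet $H_1$ in the same order as they meet $H_0$, so we need only trim the deques and move the origin.

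(iii) Let $N$ be large compared with the bounds in Lemma~\ref{lem:follow}; the constant $C$ is chosen after $M$ and $N$. We may assume that the word $P$ of the strip has more than $3N$ syllables. Its \emph{middle} is what remains when $N/2$ syllables are removed from each end. By (D1), $\Test$ keeps the sign of its letter while it follows $H_0$ or $H_1$. For each of these two lines and each sign, record whether $\Test$ can follow the line through the middle with a letter of that sign.

We claim that $\varphi(P)$ is determined by these four answers, together with the names, kinds and $\varphi$-values of the first and last $N$ syllables. Let $P'$ have the same data; we may assume that its end syllables are those of $P$. Suppose that $uPv$ is not geodesic, and let $wx^{-1}$ be its shortest non-geodesic prefix, so that $\Test(x)$ accepts $w$. We show that $uP'v$ is not geodesic.

This is clear if $x^{-1}$ lies in $u$ or in the first $N$ syllables of $P$. It cannot lie later in $P$: the computation would follow a non-horizontal line that has not been crossed, and so would stop inside $P$, which is geodesic. If $x^{-1}$ lies in $v$, then by Lemma~\ref{lem:follow} the computation either alters only the last $N$ syllables of $P$, or follows $H_0$ or $H_1$ through the middle. In both cases there is a corresponding accepting computation with $P'$ in place of $P$. This proves the claim, and so $\varphi(P)$ can be read from a finite table.

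For a simple strip the four answers are found by arithmetic, as in (ii). For any other good strip, $H_1$ can be followed with sign $\eps$ and $H_0$ with sign $-\eps$, by (D2). Here Lemma~\ref{lem:flat}(iii) and (D2) ensure that the auxiliary cells between the two lines exist. The opposite signs are impossible, by Lemma~\ref{lem:flat}(ii) and (iv).
\end{proof}

\end{document}
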